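\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{ThmIntro}{Theorem}
\newtheorem{CorIntro}[ThmIntro]{Corollary}
\newtheorem{RemIntro}[ThmIntro]{Remark}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quantization for Lane Emden problems]{Lane Emden problems: energy quantization and Morse index of nodal solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, as $p\to+\infty$, the solutions of arbitrary sign of
\[
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
in a smooth bounded domain of $\R^2$. We show that the energy $p\int_\Omega|\nabla u_p|^2$ is bounded if and only if the Morse index is bounded, and that in the limit it is at most $8\pi e$ times the index. This constant is optimal.

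Under either bound, $pu_p$ converges to a combination of Green's functions with interior poles, and the energy at each pole lies in a locally finite set which does not depend on $\Omega$. We compute the first five elements of this set and show that all five occur. In particular concentration is simple below $32\pi e$. This threshold is sharp: in the disc, least energy nodal solutions with threefold symmetry form a cluster of four bubbles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain. This paper concerns the problem
\begin{equation}\tag{$\mathcal P_p$}\label{P}
\left\{\begin{aligned}
-\Delta u&=|u|^{p-1}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
for large $p$. Solutions are always assumed to be nontrivial. We call $E_p(u):=p\int_\Omega|\nabla u|^2$ the energy of $u$ and denote by $m(u)$ its Morse index.

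Positive solutions with bounded energy are well understood. Ground states were studied by X.~Ren and J.~Wei \cite{RW} and by Adimurthi and M.~Grossi \cite{AG}. In general there are finitely many interior concentration points, each with height $\sqrt e$ and energy $8\pi e$; see \cite{DIP2,DGIP,Th}.

For nodal solutions, M.~Grossi, C.~Grumiau and F.~Pacella \cite{GGP} made three assumptions:
\[
(A)\quad E_p(u_p)\to16\pi e,\qquad\qquad
(B)\quad p\big(\|u_p^+\|_\infty-\|u_p^-\|_\infty\big)\text{ has a finite limit},
\]
and Morse index one in the positive nodal domain. They proved that $pu_p$ tends to $8\pi\sqrt e$ times a difference of two Green's functions, and they located the poles. Z.~Chen, Z.~Cheng and H.~Zhao \cite{CCZ} showed that $(A)$ implies $(B)$ and obtained sharp estimates at this level.

At higher levels several bubbles can collapse to one point. Towers appear in \cite{GGP2,DIP,IS,PR}. L.~Battaglia, I.~Ianni and A.~Pistoia \cite{BIP} constructed clusters of one bubble surrounded by $k=4$ or $5$ bubbles of opposite sign. For general families with bounded energy, F.~De~Marchis, I.~Ianni and F.~Pacella \cite{DIP} proved that the concentration set is finite.

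The closest work to ours is the recent paper of K.~Wang, J.~Wei, K.~Wu and H.~Zhao \cite{WWWZ}. At an interior point they construct a finite tree of regular and singular Liouville bubbles, with no mass on the necks. When there is a single concentration point they derive relations between the heights and masses of the bubbles. They apply these to two symmetric configurations, showing in particular that the above clusters require $3\le k\le5$. The existence of the cluster with $k=3$ is left open in both \cite{BIP} and \cite{WWWZ}.

To our knowledge it has remained open whether the limit energies of nodal solutions form a discrete set, and at which level concentration stops being simple. We answer both questions in every domain. Let $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$ be the Green's function of $\Omega$. Throughout, $p\to+\infty$ along a sequence.

\begin{ThmIntro}\label{T1}
There is a set $\Sigma\subset[8\pi e,+\infty)$, independent of $\Omega$ and finite in every bounded interval, with the following property. Let $u_p$ solve \eqref{P} and let either $E_p(u_p)$ or $m(u_p)$ be bounded. Then, up to a subsequence, there are a nonempty finite set $S\subset\Omega$ and numbers $E_\xi\in\Sigma$ and $\alpha_\xi=\pm\sqrt{8\pi E_\xi}$, for $\xi\in S$, such that
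\begin{gather}
p|u_p|^{p+1}dx\rightharpoonup\sum_{\xi\in S}E_\xi\delta_\xi,\qquad E_p(u_p)\to\sum_{\xi\in S}E_\xi,\label{c1}\\
pu_p\to\sum_{\xi\in S}\alpha_\xi G(\cdot,\xi)\quad\text{in }C^2_{\rm loc}(\overline\Omega\setminus S),\label{c2}\\
\alpha_\xi\nabla_xH(\xi,\xi)+\sum_{\zeta\in S\setminus\{\xi\}}\alpha_\zeta\nabla_xG(\xi,\zeta)=0\qquad(\xi\in S).\label{c3}
\end{gather}
\end{ThmIntro}

The set $\Sigma$ is given by the finite dimensional problem of Definition~\ref{tree}. To describe its first elements, let $\lambda_*=2.093\ldots$ be the root of $\lambda(2\log\lambda-1)=1$ and put
\[
q(\lambda):=8\pi e\,(1+\lambda)^2\lambda^{-2\lambda^2/(1+\lambda)^2}.
\]
This function already appears in \cite{BIP}. A \emph{bubble} is a sequence of points around which $u_p$ has the regular Liouville profile; see Proposition~\ref{dip}.

\begin{ThmIntro}\label{T2}
The five smallest elements of $\Sigma$ are
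\[
8\pi e,\quad q(1)=32\pi e,\quad q(3/2)\approx318.88,\quad q(2)\approx332.04,\quad q(\lambda_*)\approx332.30.
\]
If $E_\xi=8\pi e$, then $\xi$ is \emph{simple}: its energy is carried by one bubble, of height $\pm\sqrt e$. If $E_\xi=q(\frac{k-1}2)$ with $k\in\{3,4,5\}$, it is carried by $k$ bubbles of one sign and one bubble of the opposite sign.
\end{ThmIntro}

The two hypotheses of Theorem~\ref{T1} turn out to be equivalent, and they are linked by a sharp inequality.

\begin{ThmIntro}\label{T3}
For solutions $u_p$ of \eqref{P}, $E_p(u_p)$ is bounded if and only if $m(u_p)$ is bounded. In that case
\[
E_p(u_p)\le8\pi e\,m(u_p)+o(1)\qquad\text{as }p\to+\infty.
\]
\end{ThmIntro}

Equality holds for ground states and for least energy nodal solutions, by \cite{RW,BW,GGP}. As a consequence we obtain the following extension of the main theorem of \cite{GGP}.

\begin{CorIntro}\label{C4}
Let $u_p$ be nodal solutions with $\limsup E_p(u_p)<32\pi e$, or with $m(u_p)\le3$. Then, up to a subsequence, \eqref{c1}--\eqref{c3} hold with two or three simple points, $\alpha_\xi=\pm8\pi\sqrt e$, both signs occur, and $\|u_p^\pm\|_\infty\to\sqrt e$.

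If $\limsup E_p(u_p)<24\pi e$, or $m(u_p)\le2$, there are exactly two points and $(A)$ holds. If in addition $\partial\Omega$ is connected, the nodal line reaches $\partial\Omega$ for large $p$.
\end{CorIntro}

Our last result shows that the four higher levels of Theorem~\ref{T2} occur. Call a function \emph{$k$-symmetric} if it is even in $x_2$ and invariant under the rotation of angle $2\pi/k$. Least energy nodal solutions in this class were studied by F.~Gladiali and I.~Ianni \cite{GI}.

\begin{ThmIntro}\label{T5}
Let $\Omega$ be the unit disc, $k\ge3$, and let $u_p$ have least energy among $k$-symmetric nodal solutions. Then $S=\{0\}$ and
\[
E_p(u_p)\to q\big(\min\{\tfrac{k-1}2,\lambda_*\}\big).
\]
In particular, for $k=3$ the solutions form a cluster of four bubbles with energy $32\pi e$.
\end{ThmIntro}

So the number $32\pi e$ in Corollary~\ref{C4} cannot be increased, and the cluster with $k=3$ exists in the disc. Solutions at the levels $q(3/2)$ and $q(2)$ were constructed in \cite{BIP}, and $q(\lambda_*)$ is the level of the radial solution of \cite{GGP2}.

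\begin{RemIntro}
We do not know whether every element of $\Sigma$ beyond the fifth is attained by solutions of \eqref{P}.
\end{RemIntro}

Our proofs view $u_p$ on the scale $t=\frac1p\log\frac1r$, where it becomes a piecewise affine function on a tree. The relations on this tree are essentially those of \cite[Theorem 1.8]{WWWZ}. We derive them by a different route, which needs no singular profiles and allows several concentration points. The main new observation is that they are the critical point equations of a real analytic function whose critical value is the energy. Discreteness then follows from the \L ojasiewicz inequality. For Theorem~\ref{T3} we combine the tree with the eigenvalue inequality of M.~Karpukhin, N.~Nadirashvili, A.~Penskoi and I.~Polterovich \cite{KNPP}.

Section~2 contains a priori estimates. In Section~3 we exclude boundary concentration and construct the tree. Section~4 proves Theorems~\ref{T1} and~\ref{T2}, Section~5 proves Theorem~\ref{T3} and Corollary~\ref{C4}, and Section~6 proves Theorem~\ref{T5}.

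\section{Variational setting and estimates}

Solutions are extended by zero outside $\Omega$. They satisfy $E_p(u)=p\int|u|^{p+1}$. The index $m(u)$ is the largest dimension of a subspace of $H^1_0(\Omega)$ on which
\[
Q_u(\phi):=\int|\nabla\phi|^2-p\int|u|^{p-1}\phi^2
\]
is negative definite.

The theorem of \cite{KNPP} states that, for every smooth metric on $\mathbb S^2$, the $k$-th nonzero eigenvalue of the Laplacian times the area is at most $8\pi k$. We use it in the following form; see \cite{GNS} for earlier bounds of this kind.

\begin{Lem}\label{sphere}
Let $W\ge0$ be bounded with compact support in $\R^2$, and let $\int W>8\pi k$ for an integer $k\ge0$. Then there is a $(k+1)$-dimensional space of smooth functions on $\R^2$ whose nonzero elements satisfy $\int|\nabla\phi|^2<\int W\phi^2$.
\end{Lem}

\begin{proof}
By stereographic projection $W\,dx$ becomes a bounded density $\rho$ on the round sphere. Take smooth positive $\rho_n\to\rho$ in $L^2$. By \cite{KNPP}, there is $\vartheta<1$ such that, for large $n$, $\int|\nabla\phi|^2\le\vartheta\int\rho_n\phi^2$ on the span of the first $k+1$ eigenfunctions of the conformal metric with density $\rho_n$. By the Sobolev and Poincar\'e inequalities,
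\[
\Big|\int(\rho_n-\rho)\phi^2\Big|\le o(1)\|\phi\|_4^2\le o(1)\Big(\int|\nabla\phi|^2+\int\rho\phi^2\Big).
\]
The claim follows for large $n$.
\end{proof}

The next estimate holds up to the boundary. An interior bound based on the same mean value and Pohozaev arguments is \cite[Lemma 2.4]{WWWZ}.

\begin{Lem}\label{sup}
Let $p\ge2$, let $u$ solve \eqref{P} and put $M=\|u\|_\infty$. Then $M^2\log M\le CE_p(u)$, with $C=C(\Omega)$.
\end{Lem}

\begin{proof}
Assume $u(x_0)=M$ and put $\eps^{-2}=pM^{p-1}$. The function $u^++M^p|x-x_0|^2/4$ is subharmonic in $\R^2$. So the mean of $u^+$ on $B(x_0,\eps)$ is at least $M(1-\frac1{8p})$, and Jensen's inequality gives
\begin{equation}\label{core}
p\int_{B(x_0,\eps)}|u|^{p+1}\ge M^2 .
\end{equation}
If $\eps$ exceeds a small constant $\eps_0(\Omega)$, then $M\le C$ and \eqref{core} suffices.

Otherwise we construct a vector field $X$ tangent to $\partial\Omega$ and a function $h\ge0$ with
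\[
DX=hI+O(1),\qquad h\ge\tfrac14\log\tfrac1\eps\ \text{ on }B(x_0,\eps).
\]
If $d=d(x_0,\partial\Omega)\ge\sqrt\eps$, take $h=\log^+(d/|x-x_0|)$ and $X=h\,(x-x_0)$. If $d<\sqrt\eps$, place the origin at a nearest boundary point. In a disc $B(0,r_1)$, with $r_1=r_1(\Omega)$, the boundary is a graph $x_2=\gamma(x_1)$ with $\gamma(0)=\gamma'(0)=0$. The field $Y=(x_1,\,x_2-\gamma(x_1)+x_1\gamma'(x_1))$ is tangent to it and $DY=I+O(|x|)$. Take $h=\log^+(r_1/|x|)$ and $X=hY$.

Multiplying \eqref{P} by $X\cdot\nabla u$ gives
\[
\frac1{p+1}\int_\Omega|u|^{p+1}\dv X=\int_\Omega\Big(\frac12|\nabla u|^2\dv X-\nabla u\cdot DX\,\nabla u\Big).
\]
The terms containing $h$ cancel on the right, so $\frac1{p+1}\int h|u|^{p+1}\le C\int|\nabla u|^2$. By \eqref{core}, $M^2\log\frac1\eps\le C(p+1)E_p(u)$. Finally $\log\frac1\eps\ge\frac{p-1}2\log M$.
\end{proof}

For fixed $p$, A.~Bahri and P.-L.~Lions \cite{BL} proved that the index controls the solution. We need this uniformly in $p$.

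\begin{Prop}\label{apriori}
There is $C=C(\Omega)$ such that every solution of \eqref{P} with $p\ge2$ satisfies $\|u\|_\infty\le e^{Cm(u)}$ and $E_p(u)\le16\pi\,m(u)\,e^{2Cm(u)}$.
\end{Prop}

\begin{proof}
For smooth $\phi$ the equation gives
\[
Q_u(\phi u)=\int u^2|\nabla\phi|^2-(p-1)\int|u|^{p+1}\phi^2 .
\]
Lemma~\ref{sphere} with $W=(p-1)|u|^{p+1}/M^2$ shows that $\int W\le8\pi m(u)$. Thus $E_p(u)\le16\pi m(u)M^2$, and Lemma~\ref{sup} concludes the proof.
\end{proof}

\section{Asymptotic behavior}\label{S3}

In this section $E_p(u_p)$ is bounded and we pass freely to subsequences. Put
\[
V_p:=p|u_p|^{p-1},\qquad w_p:=pu_p,\qquad f_p:=V_pu_p=-\Delta w_p .
\]
By Lemma~\ref{sup}, $u_p$ is uniformly bounded. Since $V_p\le p2^{1-p}+4V_pu_p^2$, both $V_p$ and $f_p$ are bounded in $L^1$. We start from the following result, obtained in \cite{DIP} by a method of O.~Druet.

\begin{Prop}[{\cite[Proposition 2.2]{DIP}}]\label{dip}
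There are $N\ge1$ and points $x_j=x_{j,p}\in\Omega$, $1\le j\le N$, with $\eps_j:=V_p(x_j)^{-1/2}\to0$, such that $|x_i-x_j|/\eps_j\to\infty$ for $i\ne j$,
\[
\frac{p}{u_p(x_j)}\big(u_p(x_j+\eps_jy)-u_p(x_j)\big)\to-2\log\Big(1+\frac{|y|^2}8\Big)\quad\text{in }C^1_{\rm loc}(\R^2),
\]
and $V_p(x)\min_j|x-x_j|^2\le C$ in $\Omega$.
\end{Prop}

These $N$ sequences are the \emph{bubbles}. The \emph{height} of the $j$-th one is $\lim u_p(x_j)$, and its modulus is at least $1$. We write this modulus as $e^{2t_j}$, so that $\eps_j=e^{-pt_j+o(p)}$. The bubble carries $8\pi$ of $\int V_p$ and $8\pi e^{4t_j}$ of the energy.

The function $R(x):=\min_j(|x-x_j|+\eps_j)$ is $1$-Lipschitz, and
\begin{equation}\label{point}
V_p\le CR^{-2},\qquad|\nabla w_p|\le CR^{-1}\qquad\text{in }\Omega.
\end{equation}
The first bound follows from Proposition~\ref{dip}. For the second, use Green's formula and $|\nabla_xG(x,y)|\le C/|x-y|$, and split the integral at $|x-y|=R(x)/2$.

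\subsection{Control close to the boundary and Green's characterization}

Let $S\subset\overline\Omega$ be the set of limits of the $x_j$.

\begin{Prop}\label{green}
We have $S\subset\Omega$, and \eqref{c1}--\eqref{c3} hold for some numbers with $\alpha_\xi^2=8\pi E_\xi>0$. Moreover $f_p\,dx\rightharpoonup\sum\alpha_\xi\delta_\xi$.
\end{Prop}

\begin{proof}
By \eqref{point}, $w_p$ is bounded in $C^1_{\rm loc}(\overline\Omega\setminus S)$, so $V_p$ and $f_p$ tend to $0$ there in $C^1_{\rm loc}$. Hence $f_p\,dx\rightharpoonup\sum\alpha_\xi\delta_\xi$ in $\overline\Omega$, and \eqref{c1} holds with $E_\xi\ge8\pi$. By Green's formula and elliptic regularity,
\[
w_p\to w:=\sum_{\xi\in S\cap\Omega}\alpha_\xi G(\cdot,\xi)\quad\text{in }C^2_{\rm loc}(\overline\Omega\setminus S).
\]
Put $F_p=\frac p{p+1}V_pu_p^2$. For a Lipschitz set $D\subset\Omega$ and $y\in\R^2$, the Pohozaev identity reads
\begin{equation}\label{poho}
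2\int_DF_p=\int_{\partial D}(x-y)\cdot\Big(\partial_\nu w_p\nabla w_p-\frac12|\nabla w_p|^2\nu+F_p\nu\Big).
\end{equation}

Suppose $\xi\in S\cap\partial\Omega$ and take $D=\Omega\cap B(\xi,r)$ with $r$ small. We choose $y$ as in \cite{RoW,DIP2}. On $\partial\Omega\cap B(\xi,r)$ the integrand is $\frac12(x-y)\cdot\nu\,|\partial_\nu w_p|^2$, and $\nu\cdot\nu(\xi)\ge\frac12$. So this part of the integral vanishes for some $y=\xi+s_p\nu(\xi)$ with $|s_p|\le2r$. Since $\nabla w$ is bounded near $\xi$, the limit of \eqref{poho} gives $E_\xi\le Cr^2$. This is absurd for small $r$.

Thus $S\subset\Omega$. Near $\xi\in S$ write $w=-\frac{\alpha_\xi}{2\pi}\log|x-\xi|+h$ with $h$ harmonic. Take $D=B(\xi,r)$, let $p\to\infty$ and then $r\to0$. The choice $y=\xi$ gives $2E_\xi=\alpha_\xi^2/4\pi$. The coefficient of $y$ in \eqref{poho} vanishes, and this gives $\alpha_\xi\nabla h(\xi)=0$, which is \eqref{c3}.
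\end{proof}

\subsection{Rescaling in the logarithmic variable}

Choose $r_0>0$ so that the discs $\overline B(\xi,2r_0)$, $\xi\in S$, are disjoint and contained in $\Omega$. Fix $\xi\in S$ and let $J=\{j:x_j\to\xi\}$.

\begin{Lem}\label{osc}
For $x,y\in\overline B(\xi,r_0)$,
\[
|u_p(x)-u_p(y)|\le\frac Cp\log\Big(2+\frac{|x-y|}{\min\{R(x),R(y)\}}\Big).
\]
\end{Lem}

\begin{proof}
Let $\rho=\frac12\min\{R(x),R(y)\}$. In Green's formula for $w_p(x)$ and $w_p(y)$, the function $H$ contributes $O(1)$. Write
\[
\log|x-z|=\log\max\{|x-z|,\rho\}-\log^+(\rho/|x-z|),
\]
and similarly for $y$. The last term contributes $O(1)$, since $|f_p|\le C\rho^{-2}$ on $B(x,\rho)$. The first terms for $x$ and $y$ differ by at most $\log(1+|x-y|/\rho)$, and $f_p$ is bounded in $L^1$.
\end{proof}

For $i\neq j$ in $J$ put
\[
\tau_{ij}:=\lim\frac1p\log\frac1{|x_i-x_j|}\in[0,\min\{t_i,t_j\}],
\]
and put $\tau_{jj}:=t_j$. Then $\tau_{ik}\ge\min\{\tau_{ij},\tau_{jk}\}$. Glue the segments $\{j\}\times[0,t_j]$ by identifying $(i,t)$ with $(j,t)$ when $t\le\tau_{ij}$. The result is a finite metric tree $\T$ with root $o$ at $t=0$.

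For $t>0$ let $B_j(t):=B(x_j,e^{-pt})$, and let $U_{j,p}(t)$ be the mean of $u_p$ on $\partial B_j(t)$. Then
\begin{equation}\label{slope}
U_{j,p}'(t)=\frac1{2\pi}\int_{B_j(t)}f_p .
\end{equation}
So $U_{j,p}$ converges locally uniformly in $(0,\infty)$ to a Lipschitz function $U_j$, which we extend continuously to $t=0$.

Let $v=(j,t)\in\T$. For each branch leaving $v$ away from the root, choose an index $i$ whose segment runs along it. Set
\[
D_v(\delta):=B_j(t-\delta)\setminus\bigcup_i\overline{B_i(t+\delta)},
\]
with $B(\xi,r_0)$ in place of $B_j(t-\delta)$ when $t=0$. We always take $2\delta$ smaller than the distance from $t$ to those of the numbers $0,\tau_{ik}$ that differ from $t$. For large $p$, the removed discs are then disjoint and lie in the large one.

Each bubble either lies deep inside a removed disc, or has $t_i=t$, or lies far outside the large disc. Hence
\begin{equation}\label{Rlow}
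R\ge\tfrac12e^{-p(t+\delta)}\quad\text{on }D_v(\delta).
\end{equation}
By Lemma~\ref{osc}, the oscillation of $u_p$ on $D_v(\delta)$ is at most $C\delta+o(1)$, with $C$ independent of $v$ and $\delta$.

If $t>0$, the set $D_v(\delta)$ contains $\partial B_i(t-\delta/2)$ for every representative $(i,t)$ of $v$. If $t=0$, it contains every $\partial B_i(\delta/2)$, and $u_p\to0$ on its outer boundary. Therefore the $U_j$ define a Lipschitz function $U$ on $\T$, with $U(o)=0$ and
\begin{equation}\label{star}
\sup_{D_v(\delta)}|u_p-U(v)|\le C\delta+o(1).
\end{equation}
By \eqref{point} and \eqref{Rlow}, $|U(v)|\le e^{2t}$. We call $v$ a \emph{contact point} if equality holds. For $v=(j,t_j)$ we have $x_j\in D_v(\delta)$. So this $v$ is a contact point, $U(v)$ is the height of the bubble, and $t_j>0$.

If $v$ is not a contact point and $\delta$ is small, \eqref{star} gives, for large $p$,
\begin{equation}\label{nomass}
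\sup_{D_v(\delta)}V_p\le e^{2p(t-2\delta)},\qquad\text{hence}\qquad\int_{D_v(\delta)}V_p\to0 .
\end{equation}

\begin{Lem}
There are finitely many contact points.
\end{Lem}

\begin{proof}
Let $v$ be one, say with $U(v)>0$. For small $\delta$ we have $f_p>0$ on $D_v(\delta)$. By \eqref{slope}, $U$ is concave on each segment of length $\delta$ issuing from $v$. There $e^{2t}-U$ is strictly convex and nonnegative, and it vanishes at $v$. So it has no other zero, and $v$ is isolated. The contact set is also closed.
\end{proof}

\subsection{The limit problem}

In the next definition, sums over $c$ run over the children of $v$.

\begin{Def}\label{tree}
An \emph{admissible tree} is a finite rooted tree with real numbers $t_v$, $U_v$ and $a_v\ne0$ at each vertex, such that:
\begin{itemize}
\item[(T1)] $t_o=U_o=0$ at the root. If $c$ is a child of $v$, then $t_c>t_v$, $U_c=U_v+a_c(t_c-t_v)$, and $|U_v+a_c(t-t_v)|\le e^{2t}$ for $t_v\le t\le t_c$.
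\item[(T2)] $a_v^2-\sum_ca_c^2=4U_v\big(a_v-\sum_ca_c\big)$ for every $v$.
\item[(T3)] If $|U_v|<e^{2t_v}$, then $a_v=\sum_ca_c$, and $v$ has at least two children unless $v=o$.
\end{itemize}
The vertices in (T3) are called \emph{free} and the others \emph{contact} vertices. We put $E_v:=\frac\pi2(a_v^2-\sum_ca_c^2)$, which vanishes at free vertices. The \emph{energy} of the tree is $\frac\pi2a_o^2=\sum_vE_v$. The set of all energies of admissible trees is $\Sigma$.
\end{Def}

As vertices of $\T$ we take the root, the branch points and the contact points. These include all the endpoints. For a vertex $v=(j,t)$ put $t_v=t$ and $U_v=U(v)$.

\begin{Prop}\label{limit}
The function $U$ is affine on each edge. Let $a_v$ be its slope on the edge ending at $v$, and let $a_o=\alpha_\xi/2\pi$. Then $\T$ is an admissible tree with energy $E_\xi$. Moreover, for small $\delta$:
\begin{itemize}
\item[(i)] $\int_{D_v(\delta)}V_pu_p^2\to E_v$ and $\int_{D_v(\delta)}V_p\to E_ve^{-4t_v}$ for every vertex $v$.
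\item[(ii)] The rest of $B(\xi,r_0)$ consists of annuli, one for each edge, on which $\int V_p\to0$ and $u_p(x)=U_j\big(\frac1p\log\frac1{|x-x_j|}\big)+o(1)$ uniformly. The maximum and minimum of $u_p$ on $\overline B(\xi,r_0)$ tend to those of $U$.
\item[(iii)] For each leaf $v$ there is exactly one $j$ with $v=(j,t_j)$, and this bubble carries the energy $E_v$.
\end{itemize}
\end{Prop}

\begin{proof}
Cover a compact part of an open edge by finitely many intervals to which \eqref{star} and \eqref{nomass} apply. This gives the first assertion of (ii), and the second follows from \eqref{star} as $\delta\to0$. By \eqref{slope}, $U$ is affine on the edge, with a slope $a$, and $\int_{B_j(t)}f_p\to2\pi a$ at its interior points $(j,t)$.

Fix such a point, and let $r=e^{-pt}$ and $x\in\partial B_j(t)$. Split Green's formula for $\nabla w_p(x)$ into three parts.
\begin{itemize}
\item The disc $B_j(t+\delta)$ gives $-a(x-x_j)/r^2+o(1/r)$.
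\item The exterior of $B_j(t-\delta)$ gives $O(e^{p(t-\delta)})=o(1/r)$.
\item The annulus between them gives $O(e^{p(t-3\delta)})=o(1/r)$, by \eqref{nomass}.
\end{itemize}
Also $r^2F_p(x)\to0$ uniformly, by \eqref{nomass}. So \eqref{poho} on $B_j(t)$ with $y=x_j$ yields
\[
\int_{B_j(t)}V_pu_p^2\to\frac\pi2a^2 .
\]
In particular $a\ne0$, because $B_j(t)$ contains a bubble.

Using Proposition~\ref{green} at the root, we find that for every vertex and every small $\delta$
\[
\int_{D_v(\delta)}f_p\to2\pi\Big(a_v-\sum_ca_c\Big),\qquad\int_{D_v(\delta)}f_pu_p\to E_v .
\]
These limits do not depend on $\delta$. Letting $\delta\to0$ in \eqref{star} gives (T2) and, with (ii), assertion (i). Property (T3) follows from \eqref{nomass}, and (T1) is already known.

Finally, at a leaf (T2) gives $a_v=4U_v$, so $E_v=8\pi U_v^2$. Each $j$ with $(j,t_j)=v$ contributes $8\pi U_v^2$ to $E_v$. This proves (iii).
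\end{proof}

\section{Energy levels}

We now study admissible trees for their own sake.

\begin{Lem}\label{basic}
In an admissible tree with energy $E$ the following hold.
\begin{itemize}
\item[(i)] Every leaf is a contact vertex with $a_v=4U_v$.
\item[(ii)] $|a_v|\ge4e^{2t_v}$ for every $v$, and $|a_v|\ge|a_c|$ for each child $c$.
\item[(iii)] At a contact vertex, $a_v$ has the sign of $U_v$, each $a_c$ has the opposite sign, $|a_v|\ge|a_c|+4|U_v|$, and $E_v\ge8\pi U_v^2$.
\item[(iv)] If $v'$ denotes the parent of $v$, then
\[
2\pi\sum_{v\ne o}a_v^2(t_v-t_{v'})=4\sum_vt_vE_v=E .
\]
\end{itemize}
\end{Lem}

\begin{proof}
Assertion (i) follows from $a_v\neq0$. We prove (ii) and (iii) by induction from the leaves. At a free vertex, $a_v^2=\sum a_c^2$. At a contact vertex with, say, $U_v>0$, the inequality in (T1) forces $a_v\ge2U_v$ and $a_c\le2U_v$. By induction $|a_c|>4U_v$, so $a_c<0$. Then (T2) becomes
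\begin{equation}\label{refl}
(a_v-2U_v)^2=4U_v^2+\sum_c|a_c|\big(|a_c|+4U_v\big).
\end{equation}
This gives $a_v\ge4U_v+|a_c|$, and $E_v=2\pi U_v(a_v+\sum|a_c|)\ge8\pi U_v^2$.

For (iv), summation by parts shows that $\sum a_v^2(t_v-t_{v'})=\frac2\pi\sum t_vE_v$. By (T1) and (T2) the same sum equals
\[
\sum_{v\ne o}a_v(U_v-U_{v'})=\sum_vU_v\Big(a_v-\sum_ca_c\Big)=\frac E{2\pi}.\qedhere
\]
\end{proof}

\begin{Prop}\label{finite}
The set $\Sigma\cap[0,L]$ is finite for every $L$.
\end{Prop}

\begin{proof}
A tree with energy at most $L$ has at most $L/8\pi$ contact vertices. It has fewer free vertices other than $o$ than leaves. So there are finitely many possibilities for the \emph{type}, by which we mean the rooted tree, the set of contact vertices and the signs $\sigma_v$ of $U_v$ at them. By Lemma~\ref{basic}(ii), all the numbers $a_v,t_v,U_v$ are bounded in terms of $L$.

Fix a type. As independent real variables take $a_v$ and $t_v$ for $v\ne o$, and $U_v$ for free $v\ne o$. Put $t_o=U_o=0$, and $U_v=\sigma_ve^{2t_v}$ at contact vertices. The function
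\[
\Phi:=\sum_{v\ne o}\big[2a_v(U_v-U_{v'})-a_v^2(t_v-t_{v'})\big]
\]
is real analytic on the whole space of these variables. Its derivatives are
\begin{align*}
\partial_{a_v}\Phi&=2\big[U_v-U_{v'}-a_v(t_v-t_{v'})\big],\\
\partial_{U_v}\Phi&=2\Big(a_v-\sum a_c\Big),\quad\partial_{t_v}\Phi=\sum a_c^2-a_v^2&&(v\text{ free}),\\
\partial_{t_v}\Phi&=4U_v\Big(a_v-\sum a_c\Big)+\sum a_c^2-a_v^2&&(v\text{ contact}).
\end{align*}
So every admissible tree of this type is a critical point of $\Phi$. By Lemma~\ref{basic}(iv), its energy is $2\pi\Phi$.

The \L ojasiewicz inequality \cite{Lo} states that $|\Phi(y)-\Phi(y_0)|^\vartheta\le C|\nabla\Phi(y)|$ near any critical point $y_0$, for some $\vartheta\in(0,1)$. Hence $\Phi$ is locally constant on its critical set, and it takes finitely many values on any bounded part of that set.
\end{proof}

Call \emph{node} any vertex which is neither a leaf nor a root with a single child. Trees are considered up to a global change of sign.

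\begin{Prop}\label{five}
Exactly five admissible trees have $|a_o|\le14.6$:
\begin{itemize}
\item the single edge, with energy $8\pi e$;
\item for $k=3,4,5$, a tree $\T_k$ with one free node carrying $k$ positive leaves and one negative leaf, with energy $q(\frac{k-1}2)$;
\item a tree $\T_*$ with one contact node carrying one leaf, with energy $q(\lambda_*)$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $\mu:[-1,1]\to[1,\lambda_*]$ be the inverse of $s\mapsto s(1-2\log s)$. It is decreasing and concave, with $\mu(-1)=\lambda_*$, $\mu(0)=\sqrt e$ and $\mu(1)=1$. Note that $2.09<\lambda_*<2.1$. For a vertex $v$ put
\[
\theta=U_ve^{-2t_v},\qquad b=a_ve^{-2t_v},\qquad\mu_\pm=\mu(\pm\theta).
\]
By concavity,
\begin{equation}\label{conc}
\mu_++\mu_-\ge1+\lambda_*>3.09 .
\end{equation}
If a child $c$ of $v$ is a leaf of sign $\pm$, then (T1) and $a_c=4U_c$ give $e^{2(t_c-t_v)}=\mu_\pm$. Hence $a_c=\pm4\mu_\pm e^{2t_v}$. In particular a tree without nodes is a single edge with $|a_o|=4\sqrt e$, and its leaf has height $\pm\sqrt e$.

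\smallskip
\emph{Step 1: every node has $|a_v|>12$.} By Lemma~\ref{basic}(ii), it is enough to treat a node whose children are all leaves, $k$ positive and $l$ negative. We may assume $b>0$.

If $v$ is a contact vertex, then $\theta=1$ and $k=0$. By \eqref{refl}, $(b-2)^2=4+16l\lambda_*(1+\lambda_*)$. So $b=4(1+\lambda_*)$ if $l=1$, and $b>16$ if $l\ge2$.

If $v$ is free, then
\begin{equation}\label{kl}
b/4=k\mu_+-l\mu_-=\big(k\mu_+^2+l\mu_-^2\big)^{1/2}.
\end{equation}
Since $k+l\ge2$, this forces $k\ge2$ and $l\ge1$. If $l=1$, it gives $\mu_-=\frac{k-1}2\mu_+$ and $b=4(\mu_++\mu_-)$. If $l\ge2$, it gives $b^2\ge32(\mu_+^2+\mu_-^2)\ge16(\mu_++\mu_-)^2$. In both cases $b>12$, by \eqref{conc}.

\smallskip
\emph{Step 2: a tree with two or more nodes has $|a_o|>14.6$.} Some node $v$ has a child $c$ which is a node. It suffices to show that $a_v^2\ge220$.

If $v$ is a contact vertex, then $|a_v|\ge16$ by Lemma~\ref{basic}(iii). So let $v$ be free. If a second child is a node, then $a_v^2\ge288$. If $v$ carries leaves of both signs, then $a_v^2\ge144+16(\mu_+^2+\mu_-^2)\ge220$ by \eqref{conc}.

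Otherwise the other children are $k\ge1$ leaves with a common slope $x$. From $(a_c+kx)^2=a_c^2+kx^2$ we get $(k-1)|x|=2|a_c|$. Hence $kx^2\ge2|a_c||x|\ge96$ and $a_v^2\ge240$.

\smallskip
\emph{Step 3: trees with one node $v$.} Here $v$ is the root or its only child. So $a_o=a_v$, which we take positive, and $U_v=a_vt_v$. Therefore
\begin{equation}\label{root}
\theta=bt_v\ge0,\qquad a_o=be^{2\theta/b}\ge b+2\theta,\qquad\mu_+\le\mu_- .
\end{equation}

Suppose that $v$ is free and $l\ge2$. By \eqref{kl}, $k-l\ge\sqrt{k+l}$, so $k\ge5$ and
\[
b^2\ge16(5\mu_+^2+2\mu_-^2)\ge16(3\mu_+^2+9.54).
\]
If $\theta\le\frac12$, then $\mu_+\ge\frac12(1+\sqrt e)>1.3$ and $b>15$. If $\theta>\frac12$, then $b>14$ and $a_o>15$. A contact node with $l\ge2$ was excluded in Step 1.

So $l=1$. Put $\lambda=\mu_-/\mu_+\in[1,\lambda_*]$. Either $v$ is a contact vertex and $\lambda=\lambda_*$, or $v$ is free and $\lambda=\frac{k-1}2$ with $k\in\{3,4,5\}$. In all cases $b=4(1+\lambda)\mu_+$. From $\theta=\mu_+(1-2\log\mu_+)=-\mu_-(1-2\log\mu_-)$ we obtain
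\[
1-2\log\mu_+=\frac{2\lambda\log\lambda}{1+\lambda}.
\]
Then \eqref{root} gives $a_o=4\sqrt e\,(1+\lambda)\lambda^{-\lambda^2/(1+\lambda)^2}$, so the energy is $q(\lambda)$.

Conversely, for each of these four values of $\lambda$ the formulas determine $\mu_+\in[1,\sqrt e]$, $\theta\in[0,1]$ and $t_v=\theta/b$, and they define an admissible tree. Finally
\[
(\log q)'(\lambda)=\frac{2(1+\lambda-2\lambda\log\lambda)}{(1+\lambda)^3}>0\quad\text{on }[1,\lambda_*),
\]
and for $\T_*$ we have $b<12.4$ and $a_o=be^{2/b}<14.6$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By Proposition~\ref{apriori} the energy is bounded under either hypothesis. Theorem~\ref{T1} follows from Propositions~\ref{green}, \ref{limit}, \ref{finite} and~\ref{five}. The five smallest elements of $\Sigma$ are given by Proposition~\ref{five}, and they increase in the stated order because $q$ is increasing. In the single edge and in $\T_3,\T_4,\T_5$ the contact vertices are the leaves. So the description of the bubbles follows from Proposition~\ref{limit}(iii).
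\end{proof}

\section{Morse index estimates}

\begin{Prop}\label{lower}
In the setting of Section~\ref{S3}, $8\pi\liminf m(u_p)\ge\sum_vE_ve^{-4t_v}$, where $v$ runs over the contact vertices of the trees of all points of $S$.
\end{Prop}

\begin{proof}
Fix a contact vertex $v$, say with $U_v>0$, and a small $\delta$. By Lemma~\ref{basic}, $U$ decreases with slope at least $4$ along every edge as one moves away from $v$. By \eqref{star} and Proposition~\ref{limit}(ii),
\[
\sup_{D_v(\delta)}u_p\to U_v,\qquad u_p\le U_v-4\delta+o(1)\ \text{ on }\partial D_v(\delta).
\]
Put
\[
\psi_0=u_p-U_v+\delta,\qquad O=\{x\in D_v(\delta):\psi_0>0\},\qquad K=\{x\in O:\psi_0\ge\delta/2\}.
\]
Then $\psi_0\in H^1_0(O)$. For small $\eta$ and large $p$ the set $K$ contains $D_v(\eta)$, so $\int_{O\setminus K}V_p\to0$.

Let $\psi\in H^1_0(O)$ solve $-\Delta\psi=u_p^p\mathbf 1_K$ in $O$. Choose $C_1$ with $V_p\le e^{C_1p}$. By the maximum principle, and splitting at $|x-y|=e^{-C_1p}$,
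\[
0\le\psi_0(x)-\psi(x)\le\frac Cp\int_{O\setminus K}G(x,y)V_p(y)\,dy\le C\int_{O\setminus K}V_p+o(1)=o(1).
\]
Hence $\|\psi\|_\infty\to\delta$, and $\psi\ge\delta/4$ on $K$. For smooth $\phi$,
\begin{align*}
Q_{u_p}(\phi\psi)&=\int\psi^2|\nabla\phi|^2+\int_Ku_p^p\psi\phi^2-\int V_p\psi^2\phi^2\\
&\le\|\psi\|_\infty^2\Big(\int|\nabla\phi|^2-\int W\phi^2\Big),
\end{align*}
where $W=\|\psi\|_\infty^{-2}V_p\psi(\psi-u_p/p)\mathbf 1_K\ge0$.

On $D_v(\eta)$ we have $\psi=\delta+O(\eta)+o(1)$. Letting $\eta\to0$, Proposition~\ref{limit} gives $\int W\to E_ve^{-4t_v}$. By Lemma~\ref{sphere}, $Q_{u_p}$ is negative definite on a space of dimension at least $\frac1{8\pi}\int W$, made of functions supported in $D_v(\delta)$. These sets are disjoint for distinct $v$, so the dimensions add.
\end{proof}

\begin{Prop}\label{upper}
In the setting of Section~\ref{S3}, $m(u_p)$ is bounded.
\end{Prop}

\begin{proof}
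Call sets $A=A_p\subset\Omega$ \emph{tame} if, for every $\eta>0$,
\[
\int_AV_p\phi^2\le\eta\int_\Omega|\nabla\phi|^2
\]
on a subspace of $H^1_0(\Omega)$ whose codimension is bounded independently of $p$. A union of boundedly many tame sets is tame. It suffices to show that $\Omega$ is tame.

If $A$ lies in a square of side $\rho$ and $V_p\le C\rho^{-2}$ on $A$, then $A$ is tame. Indeed, divide the square into small equal squares, require $\phi$ to have mean zero on each, and use Poincar\'e's inequality. In particular $\{V_p\le1\}$ is tame.

Fix $j$, put $r=|x-x_j|$, and consider the set where $R=r+\eps_j$. By \eqref{point}, its parts where $r\le\eps_j$, where $r\ge r_0$, or where $\frac12\le r/|x_i-x_j|\le2$ for some $i\ne j$, are tame. The rest lies in at most $N$ annuli centered at $x_j$, on which $R\ge r/2$.

On such an annulus, $s=\log r$ ranges over an interval of length $O(p)$. Let $\bar u(s)$ be the circular mean of $u_p$. By \eqref{point}, $|u_p-\bar u|+|\bar u'|\le C/p$. Consider the maximal intervals $I$ on which $|\bar u|>\frac12$ and on which $|\bar u|$ reaches $\frac34$. There are boundedly many of them, and outside them $V_p\le1$ for large $p$.

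On one such $I$, say with $\bar u>0$, put $g=\log(r^2p\bar u^{p-1})$. Then $r^2V_p$ is comparable to $e^g$, so $e^g\le C$. By Jensen's inequality $\bar u''\le-r^2\bar u^p$, and therefore $g''\le-\frac12e^g$. Let $g$ attain its maximum on $\overline I$ at $s_0$, and put $\ell=e^{-g(s_0)/2}\ge c>0$. The differential inequality shows that $g\le g(s_0)-\frac1{4e}$ at distance $\ell$ from $s_0$ in $I$. By concavity,
\[
r^2V_p\le C\ell^{-2}e^{-c|s-s_0|/\ell}\qquad(s\in I).
\]

Expand $\phi$ in angular Fourier modes $\phi_n(s)$ and fix a large integer $L$. Since $\ell\ge c$, the modes with $|n|>L$ contribute at most $CL^{-2}\int|\nabla\phi|^2$. For $|n|\le L$, require $\phi_n$ to vanish on $Z=\{s_0+i\ell/L:i\in\mathbb Z,\ |i|\le L^2\}$. Then $|\phi_n(s)|^2\le d(s,Z)\int|\phi_n'|^2$, and
\[
\ell^{-2}\int_\R e^{-c|s-s_0|/\ell}\,d(s,Z)\,ds\le C/L .
\]
So the annulus corresponding to $I$ is tame.
\end{proof}

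\begin{proof}[Proof of Theorem \ref{T3}]
It is enough to argue along subsequences. The equivalence follows from Propositions~\ref{apriori} and~\ref{upper}. Let $E=\lim E_p(u_p)=\sum_vE_v$, the sum running over all the trees. By Lemma~\ref{basic}(iv), $\sum_vt_vE_v=E/4$. Proposition~\ref{lower} and Jensen's inequality give
\[
8\pi\liminf m(u_p)\ge\sum_vE_ve^{-4t_v}\ge E\exp\Big(-\frac4E\sum_vt_vE_v\Big)=\frac Ee .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
By Theorem~\ref{T3}, the hypotheses on the index imply those on the energy. By Theorem~\ref{T2}, all points are simple and there are at most three of them, or at most two under the stronger hypothesis.

Testing the equation with $u_p^\pm$ gives $\|u_p^\pm\|_\infty^{p-1}\ge\lambda_1(\Omega)$, the first Dirichlet eigenvalue. On a single edge $U$ goes monotonically from $0$ to $\pm\sqrt e$. So, by Proposition~\ref{limit}(ii), both signs occur and $\|u_p^\pm\|_\infty\to\sqrt e$.

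For the nodal line we argue as in \cite{GGP}. With two points, the limit $w$ in \eqref{c2} has $\int_{\partial\Omega}\partial_\nu w=0$, and $\partial_\nu w\not\equiv0$ by unique continuation. So $\partial_\nu u_p$ takes both signs for large $p$. If $\partial\Omega$ is connected and the nodal line stayed away from it, $u_p$ would have one sign near $\partial\Omega$, a contradiction.
\end{proof}

\section{Symmetric solutions in the disc}

Let $\Omega$ be the unit disc in $\mathbb C$ and $\omega=e^{2\pi i/k}$. The solutions of Theorem~\ref{T5} exist and minimize $\int|\nabla u|^2$ among $k$-symmetric functions with $\int|\nabla u^\pm|^2=\int|u^\pm|^{p+1}\ne0$; see \cite{BW,GI}. Put $\lambda=\min\{\frac{k-1}2,\lambda_*\}$.

\begin{Lem}\label{test}
We have $\limsup E_p(u_p)\le q(\lambda)$.
\end{Lem}

\begin{proof}
Take the tree $\T_k$ if $k\le5$ and $\T_*$ otherwise. Let $v$ be its node and put $\rho=\frac12e^{-pt_v}$. To the negative leaf $c$ assign the point $y_c=0$. To the positive leaves, if there are any, assign the $k$ points $\frac\rho2\omega^j$. The discs $B(y_c,\rho/10)$ are disjoint and lie in $B(0,\rho)$. Define
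\[
\phi(x)=\begin{cases}
U_v\log|x|/\log\rho&\text{if }\rho\le|x|\le1,\\
U_v+a_c\min\big\{\frac1p\log\frac\rho{10|x-y_c|},\,t_c-t_v\big\}&\text{if }|x-y_c|\le\rho/10,\\
U_v&\text{elsewhere.}
\end{cases}
\]
This function is $k$-symmetric. Since $U_v=a_vt_v$, Lemma~\ref{basic}(iv) gives
\[
p\int|\nabla\phi|^2\le2\pi\Big(a_v^2t_v+\sum_ca_c^2(t_c-t_v)\Big)=q(\lambda).
\]
Each of $|\phi^\pm|$ equals $e^{2t}$ on a set of area at least $C^{-1}e^{-2pt}$, where $t$ is the value at a contact vertex of that sign. So $\liminf\|\phi^\pm\|_{p+1}\ge1$. Therefore the numbers
\[
\beta_\pm=\Big(\int|\nabla\phi^\pm|^2\Big/\int|\phi^\pm|^{p+1}\Big)^{1/(p-1)}
\]
satisfy $\limsup\beta_\pm\le1$. It remains to use $\beta_+\phi^++\beta_-\phi^-$ as a competitor, where $\phi=\phi^++\phi^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
We apply Theorem~\ref{T1} along an arbitrary subsequence. The total energy is at most $q(\lambda_*)<40\pi e$, and $S$ and the $\alpha_\xi$ are invariant under rotation by $\omega$.

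Suppose that $S\ne\{0\}$. Then $S$ contains an orbit of $k\ge3$ points. By Theorem~\ref{T2}, all points are simple and there are at most four. Both signs occur, as in the proof of Corollary~\ref{C4}. So $k=3$ and, after a rotation, $S=\{0,\rho,\rho\omega,\rho\omega^2\}$ with $0<\rho<1$, where the origin has the sign opposite to the others. The limit in \eqref{c2} is then a nonzero multiple of
\[
\log|1-\rho^3x^3|-\log|x^3-\rho^3|+\log|x| .
\]
Its regular part at $x=\rho$ is $\log|1-\rho^3x^3|-\log|x^2+\rho x+\rho^2|+\log|x|$. The radial derivative of this function at $\rho$ equals $-3\rho^5/(1-\rho^6)\ne0$, which contradicts \eqref{c3}.

Hence $S=\{0\}$. Since both signs occur, the origin is not simple. By Proposition~\ref{five}, its tree is $\T_*$ or $\T_l$ with $l\in\{3,4,5\}$.

Suppose it is $\T_l$. Then $\int_\Omega V_p\to8\pi(l+1)$, by Proposition~\ref{limit}. Since $|x_i-x_j|/\eps_j\to\infty$, at most one bubble has $|x_j|=O(\eps_j)$. So one of the $l$ bubbles of equal sign has $|x_j|/\eps_j\to\infty$. Its $k$ rotated copies and the bubble of opposite sign occupy disjoint discs, and each carries $8\pi$ of $\int V_p$. Thus $l\ge k$.

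In all cases the limit energy is therefore at least $q(\lambda)$, and Lemma~\ref{test} gives equality. For $k=3$ the tree is $\T_3$, and Theorem~\ref{T2} gives the four bubbles.
\end{proof}

\end{document}
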